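\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amscd,hyperref}

\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ht}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Products of Degree One Classes in Koszul Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the subalgebra of Koszul homology generated in homological degree one. The main result determines all of its possible Hilbert functions, for ideals with any given height, number of generators, and number of variables. They are the face vectors of the simplicial complexes satisfying three elementary conditions, and the exterior face ring of each such complex occurs. As a consequence, the largest rank of these products is given by the Ahlswede--Khachatrian theorem, and finding the smallest rank is equivalent to the Erd\H{o}s matching problem. Lastly, we show that a Golod ideal of height $h$ needs at least $2h-1$ generators, and that this bound is attained for every $h$, even by Artinian rings.
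\end{abstract}

\section{Introduction}

Let $k$ be a field, $S = k[x_1,\dots,x_n]$ with homogeneous maximal ideal $\mf m$, and $R = S/I$ for a non-zero homogeneous ideal $I \subset \mf m^2$. Write $h$ for the height of $I$ and $\mu$ for its minimal number of generators. The minimal generators of $I$ give a basis of the first Koszul homology $H_1(K^R)$. Our subject is the subalgebra
\[
A(I) = \bigoplus_{j \geq 0} H_1(K^R)^j \subset H_*(K^R)
\]
which they generate. It records which Koszul syzygies on the generators of $I$ are minimal syzygies. We consider three questions:

\begin{enumerate}
\item Given $n$, $h$ and $\mu$, what are the possible Hilbert functions of $A(I)$?
\item How many products of $j$ classes can be linearly independent, and how many must be?
\item For which $n$, $h$ and $\mu$ can $R$ be Golod?
\end{enumerate}

Assmus \cite{assmus} showed that $A(I)$ is all of Koszul homology exactly when $R$ is a complete intersection, and Bruns \cite{bruns} showed that $A(I)_j = 0$ for $j > h$. More detailed information has come from classifications of the whole Koszul homology algebra. These are due to Weyman \cite{weyman} and Avramov, Kustin and Miller \cite{akm} in projective dimension three. In codimension four they are due to Kustin and Miller \cite{km} for Gorenstein rings and to Kustin \cite{kustin} for almost complete intersections. Avramov \cite[Question 3.8]{avramov12} asked which of the structures in projective dimension three occur with given numerical invariants; see \cite{cvw}.

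Our main result answers Question 1 in any number of variables. A simplicial complex on $[\mu] = \{1,\dots,\mu\}$ will always contain every singleton. Its exterior face ring $k\langle \Delta \rangle$ is the exterior algebra on $e_1,\dots,e_\mu$ modulo the monomials supported on non-faces. We call $\Delta$ {\bf $(n,h)$-admissible} if
\begin{enumerate}
\item[(A1)] the union of any two faces has at most $n$ elements,
\item[(A2)] every face has at most $h$ elements, and
\item[(A3)] there are no $\mu-h+1$ pairwise disjoint non-faces.
\end{enumerate}

\begin{theorem}
\label{main thm}
Let $1 \leq h \leq \min\{n,\mu\}$.
\begin{enumerate}
\item[(a)] If $I$ has height $h$ and $\mu$ minimal generators, then $A(I)$ has a Gr\"obner degeneration to $k\langle \Delta \rangle$ for an $(n,h)$-admissible complex $\Delta$ on $[\mu]$.
\item[(b)] For every $(n,h)$-admissible complex $\Delta$ on $[\mu]$, there is an ideal $I \subset S$ of height $h$ with $\mu$ minimal generators such that $A(I) \cong k\langle \Delta \rangle$.
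\end{enumerate}
Thus $(a_0,a_1,\dots)$ is the Hilbert function of $A(I)$ for such an ideal if and only if some $(n,h)$-admissible complex on $[\mu]$ has exactly $a_j$ faces of size $j$ for all $j$.
\end{theorem}

Condition (A2) is the theorem of Bruns. Condition (A1) also forces products to vanish, whereas (A3) forces products to be non-zero when there are few generators. The case $h=n$ is that of Artinian rings. The theorem does not list the non-monomial algebras $A(I)$ up to isomorphism, and it does not address classes outside $A(I)$.

\begin{example}
Let $n=3$ and $\mu \geq 4$. By (A1), $\Delta$ is a graph in which any two edges meet, so its edges form a star or a triangle. These are the two patterns of products of degree one classes in the tables of \cite{akm}. The triangle is class $\mathbf T$, and the star with $p$ edges occurs in class $\mathbf H(p,q)$.
\end{example}

\begin{example}
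Let $n=h=4$ and $\mu \geq 7$, so that (A3) is automatic. Condition (A1) says that faces have at most three elements, that any two triangles share an edge, and that every edge meets every triangle. The triangles then have a common edge or lie in a set of four vertices. Counting edges in each case, the Hilbert functions $(1,\mu,p,t)$ of $A(I)$ for Artinian rings in four variables are exactly the following.
\begin{center}
\begin{tabular}{|c|c|}
\hline
$t$ & $p$ \\ \hline \hline
$0$ & $0 \leq p \leq \binom{\mu}{2}$ \\ \hline
$1$ & $3 \leq p \leq 3\mu-6$ \\ \hline
$2$ & $5 \leq p \leq 2\mu-2$ \\ \hline
$3 \leq t \leq \mu-2$ & $2t+1 \leq p \leq 2\mu-3$ \\ \hline
$3$ or $4$ & $p=6$ \\ \hline
\end{tabular}
\end{center}
\end{example}

Question 2 turns out to consist of two classical problems of extremal set theory. Among families of $j$-element subsets of $[\mu]$, let $M_j(\mu,s)$ be the largest size of one with no $s+1$ pairwise disjoint members. Let $U_j(\mu,n)$ be the largest size of one in which the union of any two members has at most $n$ elements.

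\begin{theorem}
\label{rank thm}
Let $2 \leq j \leq h \leq \min\{n,\mu\}$ and $j<n$. If $I \subset S$ has height $h$ and $\mu$ minimal generators, then
\[
\binom{\mu}{j} - M_j(\mu,\mu-h) \ \leq \ \dim_k H_1(K^R)^j \ \leq \ U_j(\mu,n).
\]
Both bounds are attained for every such choice of $j$, $h$, $n$ and $\mu$.
\end{theorem}

The numbers $U_j$ were computed by Ahlswede and Khachatrian \cite{ak}. Computing $M_j$ is the matching problem of Erd\H{o}s \cite{erdos}, so his matching conjecture is equivalent to a statement about minimal syzygies. We give the formulas in Section \ref{section ranks}, together with the full list of possible ranks for $j=2$ and $n \geq 4$.

Products of Koszul homology classes of positive degree vanish over a Golod ring. Dao and De Stefani \cite{dds} and Zoromski \cite{zoromski} used this to find ideal inclusions that are necessary for Golodness, and to classify Golod monomial ideals in three and four variables, respectively. Condition (A3) gives a numerical obstruction which applies to all ideals. We show that it is the only restriction on $n$, $h$ and $\mu$, which answers Question 3.

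\begin{theorem}
\label{golod thm}
Let $n \geq 2$ and $1 \leq h \leq n$. There is a Golod ideal $I \subset S$ of height $h$ with $\mu$ minimal generators if and only if $\mu \geq 2h-1$.
\end{theorem}

For perfect ideals of height three, four generators are excluded by \cite[Theorem 4.1]{cvw}, and examples with five generators and trivial products appear in \cite{clkw}. In general, the Artinian examples cannot be monomial. An $\mf m$-primary Golod monomial ideal needs at least $\binom{n+1}{2}$ generators, as we recall in Section \ref{section golod}.

\begin{example}
\label{golod eg}
Let $k$ be infinite and $n \geq 2$. Choose linear forms $\ell_{ij} = \ell_{ji}$, for $1 \leq i<j \leq 2n-1$, any $n$ of which are linearly independent, and set $g_i = \prod_{j \neq i} \ell_{ij}$. It takes $n$ pairs to cover $2n-1$ indices, so the $g_i$ generate an $\mf m$-primary ideal. By Theorem \ref{common factor}, the ideal
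\[
(g_1^{N_1},\dots,g_{2n-1}^{N_{2n-1}})
\]
is Golod when the exponents increase quickly enough. In four variables this gives seven generators, where a monomial ideal would need ten.
\end{example}

We prove part (a) of Theorem \ref{main thm} in Section \ref{section necessary} and part (b) in Section \ref{section realization}. The last two sections, which are independent of each other, contain the proofs of Theorems \ref{rank thm} and \ref{golod thm}.

\section{Preliminaries}
\label{section prelim}

In this section, we fix notation, describe $A(I)$ in terms of the minimal free resolution of $R$, and state the facts about Golod rings that we will need.

\subsection{The Koszul Complex}

Let $K$ be the Koszul complex of $S$ on $x_1,\dots,x_n$. It is the exterior algebra on $\varepsilon_1,\dots,\varepsilon_n$ with $\partial \varepsilon_i = x_i$. For a homogeneous ideal $J \subset \mf m$, the quotient $K^{S/J} = K/JK$ is a differential graded algebra with homology $\Tor^S(S/J,k)$. An inclusion $J \subset J'$ induces an algebra map $H_*(K^{S/J}) \to H_*(K^{S/J'})$.

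Given $f \in J$, choose $\eta \in K_1$ with $\partial \eta = f$, and let $[f] \in H_1(K^{S/J})$ be the class of $\eta$. This defines an isomorphism $J/\mf m J \to H_1(K^{S/J})$ which is compatible with inclusions of ideals. If $J$ is generated by a regular sequence, then $H_*(K^{S/J})$ is the exterior algebra on $H_1(K^{S/J})$.

Let $f_1,\dots,f_\mu$ be forms generating $I$, and let $\Lambda$ be the exterior algebra over $k$ on $e_1,\dots,e_\mu$. For $T \subset [\mu]$, we write $e_T$ for the product of the $e_i$ with $i \in T$, in increasing order. Let $\mf a$ be the kernel of the algebra map
\[
\Lambda \to H_*(K^R), \qquad e_i \mapsto [f_i].
\]
Then $A(I) = \Lambda/\mf a$, and the $f_i$ are minimal generators if and only if $\mf a$ is zero in degree one.

\begin{example}
\label{eg}
Let $I = (x_1^2,x_2^2,x_3^2,x_1x_2x_3) \subset k[x_1,x_2,x_3]$. The four classes $[f_i]$ are represented by $x_1\varepsilon_1$, $x_2\varepsilon_2$, $x_3\varepsilon_3$ and $x_2x_3\varepsilon_1$. The last cycle multiplies the others to zero, and the product of the first three is zero. The three cycles $x_ix_j\varepsilon_i\varepsilon_j$ lie in distinct multidegrees, in which $K^R_3$ vanishes. Hence
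\[
\mf a = (e_1e_4,\ e_2e_4,\ e_3e_4,\ e_1e_2e_3),
\]
and $A(I)$ is the exterior face ring of a hollow triangle together with an isolated vertex.
\end{example}

We will use the following theorem, proved for local rings containing a field. The graded form follows by localizing at $\mf m$.

\begin{theorem}[Bruns \cite{bruns}]
\label{bruns thm}
If $J \subset \mf m^2$ is a homogeneous ideal, then $H_1(K^{S/J})^j = 0$ for all $j > \Ht J$.
\end{theorem}

\subsection{Comparison with the Minimal Resolution}

Let $E = S \otimes_k \Lambda$ be the Koszul complex on the generators of $I$, so that $\partial e_i = f_i$ and $E \otimes_S k = \Lambda$ has zero differential. By depth sensitivity \cite[Theorem 1.6.17]{bh},
\begin{equation}
\label{sensitivity}
H_i(E) = 0 \quad \text{for } i > \mu-h.
\end{equation}
Let $L$ be the minimal free resolution of $R$ over $S$, and let $\alpha: E \to L$ be a chain map inducing the identity on $H_0 = R$. The next lemma is well known.

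\begin{lemma}
\label{comparison}
The kernel of $\alpha \otimes k : \Lambda \to L \otimes_S k$ is $\mf a$.
\end{lemma}

\begin{proof}
Consider the commutative diagram
\[
\begin{CD}
E \otimes_S k @<<< E \otimes_S K @>>> K^R \\
@V{\alpha \otimes k}VV @V{\alpha \otimes K}VV @| \\
L \otimes_S k @<<< L \otimes_S K @>>> K^R.
\end{CD}
\]
The top maps are multiplicative and the bottom maps are quasi-isomorphisms. If $\partial \eta_i = f_i$, the top maps send the cycle $e_i \otimes 1 - 1 \otimes \eta_i$ to $e_i$ and to $-\eta_i$. So the bottom row identifies $(\alpha \otimes k)(e_T)$ with $(-1)^{|T|} \prod_{i \in T}[f_i]$.
\end{proof}

\subsection{Golod Rings}

The ring $R$, or the ideal $I$, is {\bf Golod} if
\[
\sum_{j \geq 0} \dim_k \Tor_j^R(k,k) t^j = \frac{(1+t)^n}{1 - \sum_{j \geq 1} \dim_k H_j(K^R) t^{j+1}}.
\]
Let $\mathcal B$ be a basis of $H_{\geq 1}(K^R)$ which is homogeneous for the homological grading. A {\bf trivial Massey operation} on $\mathcal B$ assigns to each non-empty sequence $v_1,\dots,v_p$ in $\mathcal B$ an element $\rho(v_1,\dots,v_p) \in K^R$ of degree $\sum |v_i| + p-1$. We require that $\rho(v)$ is a cycle representing $v$, and that for $p \geq 2$
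\begin{equation}
\label{massey}
\partial \rho(v_1,\dots,v_p) = \sum_{i=1}^{p-1} \overline{\rho(v_1,\dots,v_i)} \, \rho(v_{i+1},\dots,v_p),
\end{equation}
where $\bar u = (-1)^{|u|+1}u$. We need both directions of Golod's theorem \cite{golod}; see \cite[Chapter 4]{gl} and \cite[Section 5.2]{avramov98}. If a trivial Massey operation exists, then $R$ is Golod. Conversely, if $R$ is Golod, then every Massey product contains only zero. That is, however $\rho$ has been chosen on sequences of length less than $p$ subject to these rules, the right side of \eqref{massey} is a boundary.

\section{Necessary Conditions on Products}
\label{section necessary}

Throughout this section, $f_1,\dots,f_\mu$ are minimal generators of $I$. We prove two restrictions on the ideal $\mf a$, and then show that they pass to an initial ideal.

\subsection{Vanishing and Non-Vanishing of Products}

The first restriction comes from the length of $L$. Products of the kind it involves are familiar in topology from Farber's zero-divisor cup length \cite{farber}.

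\begin{proposition}
\label{diagonal}
If $W \subset [\mu]$ has $n+1$ elements, then
\[
\prod_{i \in W} (e_i \otimes 1 - 1 \otimes e_i) \ \in \ \mf a \otimes \Lambda + \Lambda \otimes \mf a.
\]
\end{proposition}

\begin{proof}
Each $e_i \otimes 1 - 1 \otimes e_i$ is a cycle in the differential graded algebra $E \otimes_S E$. So their product $z$ is a cycle of degree $n+1$. Since $H_{n+1}(L \otimes_S L) = \Tor^S_{n+1}(R,R) = 0$, the element $(\alpha \otimes \alpha)(z)$ is a boundary. As $L$ is minimal, this element lies in $\mf m (L \otimes_S L)$. Thus the image of $z$ in $\Lambda \otimes \Lambda$ is killed by $(\alpha \otimes k) \otimes (\alpha \otimes k)$. By Lemma \ref{comparison}, the kernel of this map is $\mf a \otimes \Lambda + \Lambda \otimes \mf a$.
\end{proof}

The second restriction says that $\mf a$ is small when $\mu$ is close to $h$. The proof is a tensor nilpotence argument; see \cite{ain} for other uses of tensor nilpotence in bounding heights.

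\begin{proposition}
\label{nilpotent}
$\mf a^{\mu-h+1} = 0$ in $\Lambda$.
\end{proposition}

\begin{proof}
Let $P$ be the mapping cone of $\alpha$, shifted so that there is a degreewise split exact sequence
\[
0 \to \Sigma^{-1} L \to P \xrightarrow{\pi} E \to 0
\]
whose connecting map is induced by $\alpha$, up to sign. Since $H_0(\alpha)$ is an isomorphism and $H_1(L) = 0$, we have $H_i(P) = 0$ for $i \leq 0$. After removing a contractible summand, we may therefore assume that $P$ is a complex of projective modules concentrated in degrees at least one. The long exact sequence obtained by tensoring with $k$, together with Lemma \ref{comparison}, shows that $\mf a$ is the image of $H_*(P \otimes_S k) \to \Lambda$.

Set $s = \mu-h+1$, and let $\varphi$ be the composite
\[
P^{\otimes s} \xrightarrow{\pi^{\otimes s}} E^{\otimes s} \longrightarrow E,
\]
where the second map is multiplication. The source is a complex of projective modules concentrated in degrees at least $s$. By \eqref{sensitivity}, the target has no homology in these degrees. So $\varphi$ is null-homotopic, by the usual inductive construction of a homotopy. Then $\varphi \otimes k$ is zero on homology. By the K\"unneth formula, its image on homology is $\mf a^s$.
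\end{proof}

In Example \ref{eg} we have $\mu-h+1 = 2$. Any two of the four listed generators of $\mf a$ share a variable, in agreement with the proposition.

\subsection{Proof of Theorem \ref{main thm}(a)}

We pass to an initial ideal in the exterior algebra, as in \cite{ahh}. Give $T \subset [\mu]$ the weight $w(T) = \sum_{i \in T} 2^i$, so that distinct sets have distinct weights. The leading monomial of a non-zero element of $\Lambda$ is the $e_T$ of largest weight appearing in it. Define
\[
\Delta(I) = \{ T \subset [\mu] : e_T \text{ is not the leading monomial of an element of } \mf a \}.
\]
If two elements have leading monomials $e_T$ and $e_{T'}$ with $T \cap T' = \emptyset$, their product is non-zero with leading monomial $e_{T \cup T'}$. Hence $\Delta(I)$ is a simplicial complex. It contains all singletons because $\mf a$ lies in degrees at least two. The quotient of $\Lambda$ by the initial ideal of $\mf a$ is $k\langle \Delta(I) \rangle$, and the $e_F$ with $F \in \Delta(I)$ form a basis of $A(I)$. In this notation, the statement to be proved is the following.

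\begin{theorem*}
The complex $\Delta(I)$ is $(n,h)$-admissible.
\end{theorem*}

\begin{proof}
Condition (A2) follows from Theorem \ref{bruns thm}.

For (A3), let $T_1,\dots,T_s$ be pairwise disjoint non-faces, and choose elements of $\mf a$ with leading monomials $e_{T_1},\dots,e_{T_s}$. Their product is non-zero, so $s \leq \mu-h$ by Proposition \ref{nilpotent}.

Suppose that (A1) fails. Passing to subsets, we find disjoint faces $F$ and $G$ whose union $W$ has $n+1$ elements. Let $\phi_F : \Lambda \to k$ send an element to the coefficient of $e_F$ in its image in $A(I)$, written in the basis above, and define $\phi_G$ likewise. Reduction modulo $\mf a$ only replaces monomials by monomials of smaller weight. So $\phi_F(e_T) \neq 0$ implies $w(T) \geq w(F)$, and similarly for $G$. The product in Proposition \ref{diagonal} expands as
\[
\sum_{T \subset W} \pm\, e_T \otimes e_{W \setminus T}.
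\]
A term on which $\phi_F \otimes \phi_G$ is non-zero has $w(T) \geq w(F)$ and $w(W \setminus T) \geq w(G)$. The left sides and the right sides both add up to $w(W)$, so $T = F$. Hence $\phi_F \otimes \phi_G$ takes the value $\pm 1$ on the product. But it vanishes on $\mf a \otimes \Lambda + \Lambda \otimes \mf a$, which contradicts Proposition \ref{diagonal}.
\end{proof}

{\bf Remark.} The number $n$ was used only as an upper bound for the projective dimension of $R$, and the grading was not needed. The same proofs apply to an ideal in the square of the maximal ideal of any regular local ring containing a field. By Cohen's structure theorem, part (a) therefore holds for every Noetherian local ring containing a field, with $h$ its codimension and $n$ its codepth.

\section{Realizing Simplicial Complexes}
\label{section realization}

In this section we construct ideals with prescribed products. The only device is to place certain sets of generators inside ideals of small height. If the $f_i$ with $i \in T$ lie in an ideal of height $|T|-1$, then $e_T$ vanishes. If $I$ is $\mf m$-primary and the $f_i$ with $i \notin F$ lie in an ideal generated by $n-|F|$ forms, then $e_F$ survives. Admissibility is what allows us to make all of these demands at once.

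For later use, we allow some products to be left unspecified.

\begin{theorem}
\label{construction}
Let $1 \leq h \leq \min\{n,\mu\}$, and let $\Gamma \subset \Delta$ be simplicial complexes on $[\mu]$. Suppose that $\Gamma$ satisfies (A1) and (A2), and that $\Delta$ satisfies (A3). Then there are forms $g_1,\dots,g_\mu \in \mf m^2$ such that, for all exponents $N_i \geq 1$, the following hold.
\begin{enumerate}
\item The forms $f_i = g_i^{N_i}$ minimally generate an ideal $I$ of height $h$.
\item The $e_F$ with $F \in \Gamma$ are linearly independent in $A(I)$.
\item $e_T = 0$ in $A(I)$ for all $T \notin \Delta$.
\item If $\{i,j\} \notin \Delta$, then $g_i$ and $g_j$ have a common factor of positive degree.
\end{enumerate}
\end{theorem}

Theorem \ref{main thm}(b) is the case $\Gamma = \Delta$.

\subsection{Two Lemmas}

Set $r = \mu+n-h$. We will find $r$ forms generating an $\mf m$-primary ideal and keep the first $\mu$ of them. We define subsets $B \subset [r]$, called {\bf blocks}, each with a cost $c(B)$.
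\begin{itemize}
\item Type 1: each minimal non-face $T$ of $\Delta$, with cost $|T|-1$.
\item Type 2: the set $[\mu]$, with cost $h$.
\item Type 3: the set $[r] \setminus F$ for each $F \in \Gamma$, with cost $n-|F|$.
\end{itemize}
Blocks of different types are regarded as different even if they agree as sets. The cost $c(\mathcal C)$ of a collection $\mathcal C$ of blocks is the sum of the costs of its members.

\begin{lemma}
\label{cover}
If $\mathcal C$ is a collection of blocks with union $V$, then $c(\mathcal C) + r - |V| \geq n$.
\end{lemma}

\begin{proof}
First suppose that $\mathcal C$ contains blocks of Type 3, coming from the faces $F_1,\dots,F_s$ of $\Gamma$. Let $G = F_1 \cap \dots \cap F_s$. By (A1) we have $n - |F_i| \geq |F_1 \setminus F_i|$, so the total cost of these blocks is at least
\[
n - |F_1| + \sum_{i=2}^s |F_1 \setminus F_i| \ \geq \ n - |F_1| + |F_1 \setminus G| \ = \ n - |G|.
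\]
Every element of $G$ lies outside $V$ or in a block $B \in \mathcal C$ of Type 1 or 2. Such a block satisfies $|B \cap G| \leq c(B)$. For Type 1 this is because a non-face of $\Delta$ cannot be contained in $G$, and for Type 2 it is (A2). So the costs of these blocks, together with $r-|V|$, add up to at least $|G|$. This proves the inequality.

Now suppose that $\mathcal C$ has no block of Type 3. Then $r - |V| \geq n-h$, and we are done if $\mathcal C$ contains the block of Type 2. Otherwise $\mathcal C$ consists of non-faces of $\Delta$. Choose a maximal pairwise disjoint subcollection. By (A3) it has at most $\mu-h$ members, and each of them has $c(B)+1$ elements. Every other block $B \in \mathcal C$ meets their union, so it contributes at most $c(B)$ further elements to $V$. Hence $|V| \leq c(\mathcal C) + \mu - h = c(\mathcal C) + r - n$.
\end{proof}

The second lemma is a general position argument, analogous to Rado's theorem on independent transversals.

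\begin{lemma}
\label{transversal}
Let $J_1,\dots,J_r \subset \mf m$ be homogeneous ideals such that
\begin{equation}
\label{hall}
\Ht \sum_{i \in U} J_i \ \geq \ n-r+|U| \quad \text{for all } U \subset [r].
\end{equation}
Then there are forms $g_i \in J_i$ such that $(g_1,\dots,g_r)$ is $\mf m$-primary.
\end{lemma}

\begin{proof}
Fix an index $j$. For each $U \subset [r] \setminus \{j\}$, consider the primes of height exactly $n-r+|U|$ containing $\sum_{i \in U} J_i$. By \eqref{hall} they are minimal primes of this ideal, so they are homogeneous and finite in number. None of them contains $J_j$, by \eqref{hall} for $U \cup \{j\}$. Homogeneous prime avoidance \cite[Lemma 1.5.10]{bh} gives a form $g_j \in J_j$ outside all of these primes, for all $U$ at once. Then \eqref{hall} remains true when $J_j$ is replaced by $(g_j)$. We do this for $j = 1,\dots,r$ in turn, and apply \eqref{hall} with $U = [r]$.
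\end{proof}

\subsection{Proof of Theorem \ref{construction}}

\begin{proof}
By homogeneous prime avoidance, there are arbitrarily long lists of forms of positive degree in which any $t \leq n$ members generate an ideal of height $t$. Assign $c(B)$ members of such a list to each block $B$, using no member twice, and let $Y_B$ be the ideal they generate. For any collection $\mathcal C$ of blocks,
\[
\Ht \sum_{B \in \mathcal C} Y_B = \min\{n, c(\mathcal C)\}.
\]
For $i \in [r]$, define
\[
J_i = \mf m^2 \prod_{B \ni i} Y_B.
\]
We check \eqref{hall}. Let $\mf p$ be a prime containing $\sum_{i \in U} J_i$. We may assume $\mf p \neq \mf m$. Then the collection $\mathcal C$ of blocks $B$ with $Y_B \subset \mf p$ covers $U$. Lemma \ref{cover} gives $c(\mathcal C) \geq n-r+|U|$, and so $\Ht \mf p \geq n-r+|U|$.

Let $g_1,\dots,g_r$ be the forms given by Lemma \ref{transversal}. Put $f_i = g_i^{N_i}$ for $i \leq \mu$ and $f_i = g_i$ for $i > \mu$, and let $I = (f_1,\dots,f_\mu)$. Adding $n-h$ forms to $I$ gives an $\mf m$-primary ideal, so $\Ht I \geq h$. The block $B$ of Type 2 has $I \subset Y_B$, so $\Ht I = h$.

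Next, fix $F \in \Gamma$, let $B = [r] \setminus F$ be the corresponding block of Type 3, and set
\[
C = Y_B + (f_i : i \in F).
\]
This ideal contains $f_1,\dots,f_r$, so it is $\mf m$-primary. It is generated by $n$ forms, which are therefore a regular sequence. Hence $H_*(K^{S/C})$ is the exterior algebra on $C/\mf m C$. Consider the composite
\[
\Lambda \to H_*(K^R) \to H_*(K^{S/C}).
\]
The $e_i$ with $i \in F$ map to part of a basis of $C/\mf m C$. The $e_i$ with $i \notin F$ map to zero, since $f_i \in \mf m Y_B$. It follows that $e_F$ has coefficient zero in every element of $\mf a$. As $F \in \Gamma$ was arbitrary, this proves 2. Since $\Gamma$ contains every singleton, it also shows that $f_1,\dots,f_\mu$ are minimal generators, which completes the proof of 1.

If $T$ is a minimal non-face of $\Delta$, the ideal $I_T = (f_i : i \in T)$ lies in $Y_T$, so it has height less than $|T|$. By Theorem \ref{bruns thm}, $\prod_{i \in T}[f_i] = 0$ in $H_*(K^{S/I_T})$, and hence also in $H_*(K^R)$. This proves 3. Finally, if $T = \{i,j\}$ is a non-face, then $Y_T$ is generated by a single form, and this form divides $g_i$ and $g_j$.
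\end{proof}

\section{Ranks of Products}
\label{section ranks}

In this section we prove Theorem \ref{rank thm} and make its bounds explicit.

\subsection{Proof of Theorem \ref{rank thm}}

\begin{proof}
The dimension of $H_1(K^R)^j$ is the number of faces of $\Delta(I)$ of size $j$. By (A1) there are at most $U_j(\mu,n)$ of them. By (A3) there are at most $M_j(\mu,\mu-h)$ non-faces of size $j$. This gives both inequalities.

To attain the upper bound, let $\Gamma$ be generated by the singletons and a family realizing $U_j(\mu,n)$. It satisfies (A1) because $j+1 \leq n$, and (A2) because $j \leq h$. Let $\Delta$ be the full simplex. Theorem \ref{construction} gives an ideal with $\dim_k A(I)_j \geq U_j(\mu,n)$.

To attain the lower bound, take a family realizing $M_j(\mu,\mu-h)$, and let $\Delta$ consist of the sets which contain no member of it. Then $\Delta$ satisfies (A3). Let $\Gamma$ consist of $\mu$ isolated vertices. Theorem \ref{construction} gives an ideal with $\dim_k A(I)_j \leq \binom{\mu}{j} - M_j(\mu,\mu-h)$.
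\end{proof}

\subsection{Explicit Bounds}

If $2j \leq n$ or $\mu \leq n$, then $U_j(\mu,n) = \binom{\mu}{j}$. Otherwise the families in question are those in which any two members share at least $t = 2j-n$ elements, and the theorem of Ahlswede and Khachatrian \cite{ak} gives
\[
U_j(\mu,n) = \max_{0 \leq i \leq n-j} \# \{ T \subset [\mu] : |T| = j \text{ and } |T \cap [t+2i]| \geq t+i \}.
\]

For the lower bound, note that $M_j(\mu,s) = \binom{\mu}{j}$ exactly when $\mu < j(s+1)$. This gives a counterpart to the vanishing theorem of Bruns.

\begin{corollary}
In the setting of Theorem \ref{rank thm}, $H_1(K^R)^j$ is non-zero for every ideal of height $h$ with $\mu$ minimal generators if and only if $j(\mu-h+1) \leq \mu$.
\end{corollary}

When $\mu \geq j(s+1)$, Erd\H{o}s \cite{erdos} conjectured that
\begin{equation}
\label{emc}
M_j(\mu,s) = \max \left\{ \binom{j(s+1)-1}{j}, \ \binom{\mu}{j} - \binom{\mu-s}{j} \right\}.
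\end{equation}
This holds, for instance, when $j=2$ \cite{eg}, when $s=1$ \cite{ekr}, and when $\mu \geq (2s+1)j-s$ \cite{frankl}. By Theorem \ref{rank thm}, the conjecture is equivalent to the assertion that
\[
\dim_k H_1(K^R)^j \ \geq \ \min \left\{ \binom{h}{j}, \ \binom{\mu}{j} - \binom{j(\mu-h+1)-1}{j} \right\}
\]
for all ideals and all $j \geq 2$ with $j(\mu-h+1) \leq \mu$.

For $j=2$ we can list every value. By Lemma \ref{comparison}, this rank is the largest number of Koszul relations $f_ie_{i'} - f_{i'}e_i$ that belong to one minimal generating set of the syzygies of $I$.

\begin{corollary}
Let $n \geq 4$ and $2 \leq h \leq \min\{n,\mu\}$. The values of $\dim_k H_1(K^R)^2$, for ideals of height $h$ with $\mu$ minimal generators, are exactly the non-negative integers $p$ with
\[
\min \left\{ \binom{h}{2}, \ \frac{(2h-\mu-1)(3\mu-2h)}{2} \right\} \ \leq \ p \ \leq \ \binom{\mu}{2}.
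\]
\end{corollary}

\begin{proof}
By Theorem \ref{rank thm}, the least value is $p_0 = \binom{\mu}{2} - M_2(\mu,\mu-h)$. If $\mu \geq 2h-1$, then $p_0 = 0$ and the displayed minimum is at most zero. If $\mu \leq 2h-2$, then $p_0$ equals the displayed minimum by \eqref{emc} for $j=2$.

Let $p_0 \leq p \leq \binom{\mu}{2}$. By deleting members from a family realizing $M_2(\mu,\mu-h)$, we obtain a graph $\Gamma$ on $[\mu]$ with $p$ edges whose complement has no $\mu-h+1$ disjoint edges. It satisfies (A1) and (A2), and its clique complex $\Delta$ satisfies (A3). The ideal given by Theorem \ref{construction} has $\dim_k A(I)_2 = p$.
\end{proof}

For almost complete intersections, the conditions forcing vanishing and non-vanishing meet exactly.

\begin{corollary}
If $I$ is $\mf m$-primary with $n+1$ minimal generators, then
\[
\dim_k A(I)_j + \dim_k A(I)_{n+1-j} = \binom{n+1}{j}
\]
for all $j$. In particular, $\dim_k A(I) = 2^n$.
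\end{corollary}

\begin{proof}
A subset of $[n+1]$ and its complement cannot both be faces of $\Delta(I)$, by (A1). They cannot both be non-faces, by (A3).
\end{proof}

For $n=3$ this is the known equality $\dim_k H_1(K^R)^2 = 3$; see \cite[Theorem 4.1]{cvw} and Example \ref{eg}.

\section{Golod Ideals with Few Generators}
\label{section golod}

When $\Delta$ consists of isolated vertices, Theorem \ref{construction} gives ideals with $H_1(K^R)^2 = 0$. To make them Golod we must also control all other products and all higher Massey products. We do this by choosing the exponents $N_i$.

Monomial ideals are not enough for this purpose. Suppose that $I$ is an $\mf m$-primary Golod monomial ideal with minimal generators $x_i^a$ and $x_j^b$, where $i \neq j$. The product of monomial cycles $(x_i^{a-1}\varepsilon_i)(x_j^{b-1}\varepsilon_j)$ lies in a multidegree in which $K^R_3$ vanishes, so it must be zero in $K^R$. Thus $I$ has a minimal generator with support $\{i,j\}$, and $\mu \geq n + \binom{n}{2}$.

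Monomial ideals do suggest the right condition. If any two minimal generators of a monomial ideal share a variable, then the ideal is Golod for reasons of multidegree; see \cite[Section 5.2]{zoromski}. We prove a version of this for arbitrary forms.

\begin{theorem}
\label{common factor}
Let $g_1,\dots,g_\mu \in \mf m^2$ be non-zero forms, any two of which have a common factor of positive degree. Then $(g_1^{N_1},\dots,g_\mu^{N_\mu})$ is Golod whenever each $N_b$ is sufficiently large in terms of the forms and of $N_1,\dots,N_{b-1}$.
\end{theorem}

\subsection{Choosing Cycles and Massey Operations}

The first lemma describes the cycles that appear when one generator is added to an ideal.

\begin{lemma}
\label{new cycles}
Let $J \subset \mf m$ be a homogeneous ideal. Let $f = yq$, where $y$ and $q$ are forms of positive degree with $J:q = J:f$, and choose $\eta \in K_1$ with $\partial \eta = y$. Then $H_{\geq 1}(K^{S/(J+(f))})$ is spanned by the image of $H_{\geq 1}(K^{S/J})$ and the classes of cycles of the form $q \eta \xi$ with $\xi \in K$.
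\end{lemma}

\begin{proof}
Let $z \in K_i$, with $i \geq 1$, be a cycle modulo $J+(f)$. Write $\partial z \equiv f\xi$ modulo $JK$. Applying $\partial$ gives $f \partial \xi \in JK$, and so $q \partial \xi \in JK$ by the assumption on colon ideals. Therefore
\[
\partial(q\eta\xi) = f\xi - \eta \cdot q\partial\xi \equiv \partial z \pmod{JK}.
\]
So $q\eta\xi$ is a cycle modulo $J+(f)$, and $z - q\eta\xi$ is a cycle modulo $J$.
\end{proof}

\begin{corollary}
\label{zero map}
For $1 \leq i \leq s$, let $d_i = y_iq_i$ be a product of forms of positive degree. Suppose that
\[
(d_1,\dots,d_{i-1}) : q_i = (d_1,\dots,d_{i-1}) : d_i
\]
for all $i$. Then the map $H_{\geq 1}(K^{S/(d_1,\dots,d_s)}) \to H_{\geq 1}(K^{S/(q_1,\dots,q_s)})$ is zero.
\end{corollary}

\begin{proof}
By Lemma \ref{new cycles} and induction on $s$, the source is spanned by classes of cycles whose coefficients lie in $(q_1,\dots,q_s)$.
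\end{proof}

The next lemma is an iterated form of an argument used by Rossi and \c{S}ega \cite{rs} and by Ahangari Maleki \cite[Lemma 2.1]{maleki}.

\begin{lemma}
\label{chain}
Let $J_0 \subset J_1 \subset \dots \subset J_n \subset \mf m^2$ be homogeneous ideals such that each map $H_{\geq 1}(K^{S/J_t}) \to H_{\geq 1}(K^{S/J_{t+1}})$ is zero. If $J_0$ is Golod, then $K^{S/J_0}$ has a trivial Massey operation with values in $J_n K^{S/J_0}$.
\end{lemma}

\begin{proof}
Write $K' = K^{S/J_0}$. Suppose that $u \in K'$ has positive degree and that $\partial u \in J_tK'$ for some $t<n$. Then $u$ is a cycle modulo $J_t$, so it is a boundary modulo $J_{t+1}$. Hence we can change $u$ by a boundary so that it lies in $J_{t+1}K'$.

Fix a homogeneous basis of $H_{\geq 1}(K')$. We define $\rho(v_1,\dots,v_p) \in J_pK'$ by induction on $p \leq n$. For $p=1$, apply the observation above with $t=0$ to a cycle representing $v_1$. For $2 \leq p \leq n$, the right side of \eqref{massey} lies in $J_{p-1}K'$. It equals $\partial u$ for some $u$ because $J_0$ is Golod, and we apply the observation with $t = p-1$. For $p>n$, the right side of \eqref{massey} has degree at least $2p-2 > n$, so it is zero and we set $\rho(v_1,\dots,v_p) = 0$.
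\end{proof}

\subsection{Proofs of Theorems \ref{common factor} and \ref{golod thm}}

\begin{proof}[Proof of Theorem \ref{common factor}]
Write $f_i = g_i^{N_i}$ and $I_b = (f_1,\dots,f_b)$. We first say how large the exponents must be. Suppose that $N_1,\dots,N_{b-1}$ have been chosen. Let $\mathcal D_b$ be the set of ideals $(d_1,\dots,d_{b-1})$ in which each $d_i$ divides $f_i$. This set is finite, so there is an integer $m_b$ such that $J : g_b^{m_b} = J : g_b^\infty$ for all $J \in \mathcal D_b$. We require $N_b \geq m_b+n+1$. By the choice of $m_b$,
\begin{equation}
\label{stable}
J : q = J : g_b^\infty \quad \text{whenever } J \in \mathcal D_b, \ g_b^{m_b} \text{ divides } q, \text{ and } q \text{ divides } f_b.
\end{equation}

We show by induction on $b$ that $I_b$ is Golod. The ideal $I_1$ is principal, so it is Golod. Let $b \geq 2$. For $i<b$, let $y_i$ be a common factor of $g_i$ and $g_b$ of positive degree, and set
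\[
J_t = (f_1/y_1^t, \ \dots, \ f_{b-1}/y_{b-1}^t) \quad \text{for } 0 \leq t \leq n.
\]
Each $f_i/y_i^t$ is divisible by $g_i^{m_i+1}$, and the first $i-1$ listed generators of $J_t$ generate an ideal in $\mathcal D_i$. So \eqref{stable}, for the indices $i<b$, shows that Corollary \ref{zero map} applies to each inclusion $J_t \subset J_{t+1}$. The ideal $J_0 = I_{b-1}$ is Golod by induction. By Lemma \ref{chain}, there is a trivial Massey operation $\rho$ on a basis $\mathcal B$ of $H_{\geq 1}(K^{S/I_{b-1}})$ whose values have coefficients in $J_n$.

Let $q = g_b^{N_b-1}$. Every $y_i$ divides $g_b$, so $g_b^n J_n \subset I_{b-1}$. By \eqref{stable}, it follows that
\begin{equation}
\label{kills}
qJ_n \subset I_{b-1}.
\end{equation}
Equation \eqref{stable} also gives $I_{b-1} : q = I_{b-1} : f_b$. Fix $\eta \in K_1$ with $\partial \eta = g_b$. By Lemma \ref{new cycles}, $H_{\geq 1}(K^{S/I_b})$ has a homogeneous basis made up of the images of some elements of $\mathcal B$, which we call old, and the classes of some cycles $q\eta\xi$, which we call new.

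Define an operation $\rho'$ on this basis as follows. On a sequence of old elements, it is the image of $\rho$ in $K^{S/I_b}$. On a single new element, it is the chosen cycle $q\eta\xi$. On every other sequence it is zero.

Equation \eqref{massey} holds for sequences of old elements because it holds for $\rho$. Consider a sequence of length at least two which contains a new element. The left side of \eqref{massey} is zero. In each term on the right side, one factor is zero or has the form $q\eta\xi$. The other factor is zero, or has coefficients in $J_n$, or has the form $q\eta\xi'$. By \eqref{kills} and the relation $\eta^2 = 0$, the term vanishes in every case. So $\rho'$ is a trivial Massey operation, and $I_b$ is Golod.
\end{proof}

\begin{proof}[Proof of Theorem \ref{golod thm}]
Let $\Delta$ be the complex of $\mu$ isolated vertices. It satisfies (A1) and (A2), since $n \geq 2$ and $h \geq 1$. The largest number of pairwise disjoint non-faces is $\lfloor \mu/2 \rfloor$. So $\Delta$ satisfies (A3) if and only if $\lfloor \mu/2 \rfloor \leq \mu-h$, that is, if and only if $\mu \geq 2h-1$.

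If $I$ is Golod, then $H_1(K^R)^2 = 0$, so $\Delta(I) = \Delta$. This complex is admissible by Section \ref{section necessary}, and hence $\mu \geq 2h-1$.

Conversely, suppose that $\mu \geq 2h-1$, and apply Theorem \ref{construction} with $\Gamma = \Delta$. For all exponents, the ideal $(g_1^{N_1},\dots,g_\mu^{N_\mu})$ has height $h$ and $\mu$ minimal generators. Any two of the $g_i$ have a common factor of positive degree, so by Theorem \ref{common factor} the exponents can be chosen to make this ideal Golod.
\end{proof}

\end{document}
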